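\documentclass[10pt,a4paper]{scrartcl}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmprecise}{Theorem 1$'$}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\graph}{graph}

\title{A short existence proof for the
$\boldsymbol{\mathrm{H^{\alpha}}}$-flow of mean convex, complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maurer proved that a complete graph of positive mean curvature can be
evolved for all time by any positive power of its mean curvature. We give
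a simpler proof. The solution is obtained as a limit of periodic graphs,
which solve the same equation with one additional term. The argument needs
no boundary estimates and no evolution equation for the second fundamental
form.
\end{abstract}

\section{Introduction}

Fix $\alpha>0$. Hypersurfaces $M_t\subset\R^{n+1}$ with position vector
$X$, unit normal $\nu$ and mean curvature $H>0$ move by the
$H^\alpha$-flow if
\begin{equation}\label{eq:flow}
\langle\dot X,\nu\rangle=H^\alpha .
\end{equation}
Closed convex solutions were studied by Huisken \cite{Huisken} for
$\alpha=1$, which is the mean curvature flow, and by Schulze
\cite{Schulze} for general $\alpha$.

Our subject is the evolution of graphs. Ecker and Huisken \cite{EH} showed
that the mean curvature flow of an entire graph exists for all time.
S\'aez and Schn\"urer \cite{SS} did the same for complete graphs over open
subsets of $\R^n$. There the graph function tends to infinity at the
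boundary of its domain, and the domain changes with time. The
corresponding result for \eqref{eq:flow} is due to Maurer.

\begin{thm}[\cite{Maurer}]\label{thm:intro}
Let $u_0$ be a smooth function on an open set $\Omega_0\subset\R^n$ whose
sublevel sets $\{u_0\le a\}$, $a\in\R$, are compact and whose graph has
positive mean curvature. For every $\alpha>0$ there is an $H^\alpha$-flow
of complete graphs which starts at $\graph u_0$ and exists for all time,
in the sense of Theorem~1$'$ in Section~\ref{sec:complete}.
\end{thm}

Among the related results, Franzen \cite{Franzen} treats the
$H^\alpha$-flow of convex entire graphs under a condition on the normal at
infinity. Convex complete graphs are evolved by other speeds in
\cite{CD,CDKL,LiLv}, and Xiao \cite{Xiao} considers speeds of homogeneity
one. The only earlier proof of Theorem~\ref{thm:intro} that we know of is
the one in \cite{Maurer}. It approximates the flow by Dirichlet problems
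with moving boundary values, a correction term for the compatibility
conditions, and a variable exponent $\alpha(x)$ that makes the equation
quasilinear near the boundary. The evolution of $|A|^2$ is computed for
this variable exponent. Curvature estimates are then derived from it
twice, once for the approximating problems and once locally in height.

The present proof rests on two observations. The first is that no boundary
is needed. We write the graphical flow as
$\dot u=(\sigma^{ij}(Du)u_{ij})^\alpha$, flatten $u_0$ at a large height,
and continue it periodically. This destroys mean convexity, but adding a
function $g(x)$ inside the bracket restores parabolicity. With $g$ in this
position, the maximum principle bounds $\dot u$, $1/\dot u$ and $Du$
without any test function. The second observation is that these three
bounds already control all derivatives in the interior. Indeed, each time
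slice has bounded mean curvature, so $Du$ is H\"older continuous, and a
scaling argument shows that $D^2u$ cannot then be large. This one lemma
gives both the long-time existence of the periodic solutions and the
smoothness of their limit. It remains to prove the three bounds locally in
height, which takes two short computations. Apart from the maximum
principle, the PDE theory we use consists of short-time existence on a
torus and three classical interior estimates for linear equations.

Several ingredients are borrowed. Truncating the data, localizing by the
height, and passing to a limit that may be infinite follow \cite{SS}. From
\cite{Maurer} we take the idea of modifying the equation at large heights,
where the modification stays because $\dot u>0$. The estimates of
Section~\ref{sec:estimates} are shortened versions of estimates in
\cite{Maurer}, and the test function for the upper bound is the same. Its
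shifted denominator goes back to Tso \cite{Tso}, and time-dependent
cut-off functions appear in \cite{CD,CDKL}. Applying the Krylov--Safonov
estimate to $\dot u$ is a known device, see \cite{TW,BH}, and the choice
of the point at which we rescale is standard. For the inverse mean
curvature flow, regularity was deduced from bounds on $H$ by Huisken and
Ilmanen \cite{HI}.

Section~\ref{sec:prelim} fixes notation and states the results we quote.
Section~\ref{sec:aux} contains the regularity lemma and solves the
periodic problems. The estimates that are local in height are proved in
Section~\ref{sec:estimates}, and the limit is taken in
Section~\ref{sec:complete}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sign convention}

We write $D$ and lower indices for derivatives in $x\in\R^n$, and we sum
over repeated indices. On $M_t=\graph u(\cdot,t)$, the gradient, the
Laplace--Beltrami operator and the second fundamental form are denoted by
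$\nabla$, $\Delta$ and $A$. We put
\[
z\coloneqq X^{n+1}=u,\qquad
w\coloneqq\frac1{\sqrt{1+|Du|^2}},\qquad
\nu\coloneqq w\,(-Du,1),\qquad
H\coloneqq\divergence(w\,Du).
\]
Thus $\nu$ points upwards and $w=\nu^{n+1}$. We have $\Delta X=H\nu$ and
$\Delta\nu=-\nabla H-|A|^2\nu$, as well as
\begin{equation}\label{eq:elementary}
0<w\le1,\qquad|\nabla z|\le1,\qquad|\nabla w|\le|A|,\qquad H^2\le n|A|^2.
\end{equation}

\subsection{Parametrizations}

For graphs, \eqref{eq:flow} reads
\begin{equation}\label{eq:graph}
\dot u=\frac{H^\alpha}{w},\qquad H>0 .
\end{equation}
The matrix
\[
\sigma^{ij}(p)\coloneqq(1+|p|^2)^{\frac{1-\alpha}{2\alpha}}
\Bigl(\delta_{ij}-\frac{p_ip_j}{1+|p|^2}\Bigr)
\]
is positive definite, depends smoothly on $p\in\R^n$, and satisfies
$\sigma^{ij}(Du)u_{ij}=w^{-1/\alpha}H$. Hence \eqref{eq:graph} is the
equation $\dot u=(\sigma^{ij}(Du)u_{ij})^\alpha$ with a positive bracket.

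Let $S\coloneqq H^\alpha$ denote the speed. On a solution of
\eqref{eq:graph}, the time derivative in the normal direction is
$\ddt=\partial_t-Sw\,u_iD_i$, since this gives $\ddt X=S\nu$ for
$X=(x,u)$. At a spatial critical point of a function, its derivatives
$\ddt$ and $\partial_t$ agree.

\subsection{Evolution equations}

On a solution of \eqref{eq:graph} we use the operator
\[
\cL\coloneqq\frac1{\alpha H^{\alpha-1}}\,\ddt-\Delta .
\]

\begin{lem}\label{lem:evolution}
We have $\cL z=\frac{1-\alpha}{\alpha}Hw$, \ $\cL w=|A|^2w$ \ and \
$\cL S=|A|^2S$.
\end{lem}

\begin{proof}
For any motion $\ddt X=S\nu$, the standard variation formulas
\cite[Theorem~3.2]{HP} read $\ddt\nu=-\nabla S$ and
$\ddt H=\Delta S+|A|^2S$. Combine them with the formulas for $\Delta X$
and $\Delta\nu$ and with $\mathrm dS=\alpha H^{\alpha-1}\mathrm dH$.
\end{proof}

\subsection{Results from PDE theory}

Let $Q_r(x_0,t_0)\coloneqq\overline{B_r(x_0)}\times[t_0-r^2,t_0]$ and
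$Q_r\coloneqq Q_r(0,0)$. On such a cylinder, $C^{m+\beta}$ denotes the
parabolic H\"older space, in which a time derivative counts twice. In
(A)--(C), all functions are smooth, $0<\rho<R\le1$, and $(a^{ij})$ is
symmetric with eigenvalues in $[\Lambda^{-1},\Lambda]$.

\begin{itemize}
\item[(A)] \emph{De Giorgi--Nash} \cite[Theorem~8.24]{GT}. If
$D_i(a^{ij}\varphi_j)=D_if^i$ in $B_R$, then
\[
\|\varphi\|_{C^\gamma(B_\rho)}
\le C\,\bigl(\sup\nolimits_{B_R}|\varphi|+\sup\nolimits_{B_R}|f|\bigr),
\]
where $\gamma\in(0,1)$ and $C$ depend only on $n,\Lambda,\rho,R$.

\item[(B)] \emph{Krylov--Safonov} \cite{KS},
\cite[Corollary~7.26]{Lieberman}. If
$\dot\varphi=a^{ij}\varphi_{ij}+b^i\varphi_i+f$ in $Q_R$ and
$|b|\le\Lambda$, then
\[
\|\varphi\|_{C^\beta(Q_\rho)}
\le C\,\bigl(\sup\nolimits_{Q_R}|\varphi|+\sup\nolimits_{Q_R}|f|\bigr),
\]
where $\beta\in(0,1)$ and $C$ depend only on $n,\Lambda,\rho,R$.

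\item[(C)] \emph{Schauder} \cite[Chapter~IV, Theorem~10.1]{LSU}. Let
$m\ge0$ be an integer and $\beta\in(0,1)$. If the coefficients $a^{ij}$,
$b^i$ in (B) have $C^{m+\beta}(Q_R)$-norms at most $\Lambda$, then
\[
\|\varphi\|_{C^{m+2+\beta}(Q_\rho)}
\le C(n,m,\beta,\Lambda,\rho,R)\,
\bigl(\sup\nolimits_{Q_R}|\varphi|+\|f\|_{C^{m+\beta}(Q_R)}\bigr).
\]

\item[(D)] \emph{Short-time existence} \cite[Section~2.5]{Gerhardt}. Let
$\T$ be a flat torus and $\phi\in C^\infty(\T)$. Let $F(r,p,x)$ be smooth,
with $(\partial F/\partial r_{ij})$ positive definite, on an open set that
contains $(D^2\phi(x),D\phi(x),x)$ for all $x\in\T$. Then the problem
$\dot u=F(D^2u,Du,x)$, $u(\cdot,0)=\phi$, has a unique smooth solution on
$\T\times[0,\tau]$ for some $\tau>0$.
\end{itemize}

\section{Auxiliary problems}\label{sec:aux}

A periodic graph cannot have positive mean curvature everywhere. We
therefore allow a smooth function $g(x)$ in the equation and consider
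\begin{equation}\label{eq:aux}
\dot u=\bigl(\sigma^{ij}(Du)\,u_{ij}+g(x)\bigr)^\alpha .
\end{equation}
Solutions are always required to make the bracket positive. Where $g=0$,
this is \eqref{eq:graph}.

Given a smooth solution, put $v\coloneqq\dot u$ and
\[
P\varphi\coloneqq\dot\varphi-\alpha v^{1-1/\alpha}
\Bigl(\sigma^{ij}(Du)\,\varphi_{ij}
+\frac{\partial\sigma^{ij}}{\partial p_q}(Du)\,u_{ij}\,\varphi_q\Bigr).
\]
Equation \eqref{eq:aux} and its derivatives with respect to $t$ and $x^l$
can be written as
\begin{align}
\dot u&=v^{1-1/\alpha}\bigl(\sigma^{ij}(Du)\,u_{ij}+g\bigr),\label{eq:u}\\
Pv&=0,\label{eq:v}\\
Pu_l&=\alpha v^{1-1/\alpha}g_l.\label{eq:Du}
\end{align}
The next lemma reduces all later estimates to bounds of the form
\begin{equation}\label{eq:K}
|Du|\le K,\qquad K^{-1}\le\dot u\le K .
\end{equation}

\begin{lem}\label{lem:regularity}
Let $0<r\le1$, and let $u$ be a smooth solution of \eqref{eq:aux} on
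$Q_r(x_0,t_0)$ that satisfies \eqref{eq:K}. Then each derivative of $u$ of
positive order at $(x_0,t_0)$ is bounded in terms of its order, $n$,
$\alpha$, $K$, $r$, and bounds for $g$ and its derivatives on $B_r(x_0)$.
\end{lem}

\begin{proof}
We may assume $(x_0,t_0)=(0,0)$. All bounds in this proof depend only on
the quantities just listed, and $|D^2u|$ denotes the operator norm.

\emph{Step 1. Suppose that $\lambda\ge1$ and that $|D^2u|\le2\lambda$ on a
cylinder $Q_{1/\lambda}(x_1,t_1)\subset Q_r$. Then all derivatives of
\[
U(y,s)\coloneqq
\lambda\bigl(u(x_1+\lambda^{-1}y,\;t_1+\lambda^{-2}s)-u(x_1,t_1)\bigr)
\]
are bounded on $Q_{1/2}$, independently of $\lambda$.}

Put $V(y,s)\coloneqq v(x_1+\lambda^{-1}y,t_1+\lambda^{-2}s)$ and
$G(y)\coloneqq\lambda^{-1}g(x_1+\lambda^{-1}y)$. By the chain rule,
\eqref{eq:u}--\eqref{eq:Du} hold on $Q_1$ with $(U,V,G)$ in place of
$(u,v,g)$, the same replacement being made in $P$. On $Q_1$ we have
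\[
|U|\le2K,\qquad|DU|\le K,\qquad|D^2U|\le2,\qquad K^{-1}\le V\le K,
\]
and $G$ is bounded together with all its derivatives. So we may regard
\eqref{eq:u}--\eqref{eq:Du} as linear, uniformly parabolic equations with
bounded coefficients. In each of the following estimates we pass to a
slightly smaller cylinder of radius greater than $1/2$.

By (B), applied to \eqref{eq:v} and \eqref{eq:Du}, the functions $V$ and
$DU$ are bounded in $C^\beta$. Suppose that they are bounded in
$C^{m+\beta}$. Then (C), applied to \eqref{eq:u}, bounds $U$ in
$C^{m+2+\beta}$. Now the coefficients of \eqref{eq:v} are bounded in
$C^{m+\beta}$, and (C) bounds $V$ in $C^{m+2+\beta}$. In particular $V$
and $DU$ are bounded in $C^{m+1+\beta}$, and Step~1 follows by induction.

\emph{Step 2. $|D^2u|$ is bounded on $Q_{r/4}$.}

The mean curvature $H=w^{1/\alpha}(v^{1/\alpha}-g)$ is bounded.
Differentiating $\divergence(w\,Du)=H$ at a fixed time gives
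\[
D_i\bigl(w\,(\delta_{ij}-w^2u_iu_j)\,D_ju_l\bigr)=D_lH .
\]
This equation for $u_l$ is uniformly elliptic because $|Du|\le K$. By (A),
\begin{equation}\label{eq:holder}
|Du(x,t)-Du(x',t)|\le C|x-x'|^\gamma
\qquad\text{for }(x,t),(x',t)\in Q_{r/2}.
\end{equation}

Let $d(x,t)\coloneqq\frac r2-\max\{|x|,|t|^{1/2}\}$. Let $d\,|D^2u|$
attain its maximum $M$ over $Q_{r/2}$ at $(x_1,t_1)$, and put
$\lambda\coloneqq|D^2u(x_1,t_1)|\ge M$. Since $d\ge r/4$ on $Q_{r/4}$, it
suffices to bound $M$, and we may assume $M\ge2$. Then
$\lambda^{-1}\le\frac12d(x_1,t_1)$, so $d\ge\frac12d(x_1,t_1)$ on
$Q_{1/\lambda}(x_1,t_1)$. Hence this cylinder lies in $Q_{r/2}$, and
$|D^2u|\le2\lambda$ on it. By Step~1, $D^3U$ is bounded on $Q_{1/2}$.

As $|D^2U(0,0)|=1$, there is a unit vector $e$ with $|D^2U(0,0)\,e|=1$.
Taylor's formula and \eqref{eq:holder} give, for $0<\theta\le\frac12$ and
a controlled constant $C\ge1$,
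\[
\theta\le|DU(\theta e,0)-DU(0,0)|+C\theta^2
\le C\lambda^{-\gamma}+C\theta^2 .
\]
The choice $\theta=1/(2C)$ yields $\lambda^\gamma\le4C^2$. This bounds $M$
and completes Step~2.

The lemma follows from Step~1 with $(x_1,t_1)=(0,0)$ and
$\lambda=\max\{4/r,\ \sup_{Q_{r/4}}|D^2u|\}$.
\end{proof}

From now on we identify functions on a flat torus with periodic functions
on $\R^n$.

\begin{lem}\label{lem:torus}
Let $\phi$ and $g$ be smooth functions on a flat torus $\T$ with
$\sigma^{ij}(D\phi)\phi_{ij}+g>0$. Then \eqref{eq:aux} has a smooth
solution on $\T\times[0,\infty)$ with $u(\cdot,0)=\phi$.
\end{lem}

\begin{proof}
By (D), there is a solution on a maximal interval $[0,T)$. The maximum
principle for \eqref{eq:v} gives
\[
0<\min\dot u(\cdot,0)\le\dot u\le\max\dot u(\cdot,0).
\]
Thus the right-hand side of \eqref{eq:Du} is bounded in absolute value by
a constant $C$, and the maximum principle gives
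$|u_l|\le\max|D\phi|+Ct$.

If $T<\infty$, then \eqref{eq:K} holds on $\T\times[0,T)$ for some $K$,
and Lemma~\ref{lem:regularity} bounds all derivatives of $u$ on
$\T\times[T/2,T)$. So $u$ extends smoothly to $t=T$, and the bracket in
\eqref{eq:aux}, which equals $\dot u^{1/\alpha}$, is still positive there.
By (D) the solution continues beyond $T$, a contradiction.
\end{proof}

\section{A priori estimates}\label{sec:estimates}

The bounds in the last proof depend on $g$. We now prove \eqref{eq:K}
below a given height, with a constant that does not depend on what happens
further up.

\begin{lem}\label{lem:local}
Let $a,T,K_0>0$ and let $\T$ be a flat torus. Let
$u\colon\T\times[0,T]\to[0,\infty)$ be smooth and solve \eqref{eq:graph}
on $\{u<a+3\}$. Suppose that
\[
w\ge K_0^{-1}\quad\text{and}\quad K_0^{-1}\le S\le K_0
\qquad\text{on }\{u\le a+2\}\cap\{t=0\}.
\]
Then \eqref{eq:K} holds on $\{u\le a\}$ with $K=K(n,\alpha,a,T,K_0)$.
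\end{lem}

\begin{proof}
\textbf{Gradient bound and lower bound on the speed.}
Since $w$ and $S$ satisfy the same equation, one argument bounds both from
below. Let $\varphi$ be either of them. Fix $\delta>0$ with
\[
\delta\,(a+2)<K_0^{-1}\qquad\text{and}\qquad
\delta\,|1-\alpha|<\min\{1,\alpha/n\}.
\]
We claim that
\[
f\coloneqq\varphi-\delta e^{-t}(a+2-z)
\]
is positive on the compact set $\{z\le a+2\}$. This is true where $t=0$
and where $z=a+2$. If the claim fails, there is a zero of $f$ at an
earliest time. At that point $t>0$, $z<a+2$ and $\cL f\le0$. For both
choices of $\varphi$ we have
\[
Sw\le\varphi\max\{1,H^\alpha\}\le\varphi\,(1+H^{\alpha+1}).
\]
So Lemma~\ref{lem:evolution}, \eqref{eq:elementary} and $f=0$ give at that
point
\begin{align*}
\alpha H^{\alpha-1}\cL f
&=\alpha H^{\alpha-1}|A|^2\varphi+\delta e^{-t}(a+2-z)
  +\delta e^{-t}(1-\alpha)\,Sw\\
&\ge\varphi\,\Bigl(\frac\alpha nH^{\alpha+1}+1
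  -\delta\,|1-\alpha|\,(1+H^{\alpha+1})\Bigr)>0 .
\end{align*}
This contradiction proves the claim. With
$c\coloneqq\frac12\delta e^{-T}$ we obtain
\begin{equation}\label{eq:lower}
w\ge2c\quad\text{and}\quad S\ge2c\qquad\text{on }\{z\le a+1\}.
\end{equation}
In particular $|Du|\le1/w\le1/(2c)$ and $\dot u=S/w\ge2c$ on this set.

\medskip\noindent
\textbf{Upper bound on the speed.}
Put $\psi\coloneqq a+1-z$ and consider
\[
\Phi\coloneqq\frac{\psi^\alpha S}{w-c}=\frac{(\psi H)^\alpha}{w-c}
\]
on the compact set $\{z\le a+1\}$. We have $\dot u=S/w\le\Phi$ on
$\{z\le a\}$, so it suffices to bound $\Phi$. At $t=0$ we have
$\Phi\le(a+1)^\alpha K_0/c$ by \eqref{eq:lower}. Suppose that $\Phi$
attains a positive maximum at a time $t>0$. At that point $\psi>0$,
$\cL\log\Phi\ge0$, and
\[
\frac{\nabla S}{S}=\frac{\nabla w}{w-c}+\alpha\,\frac{\nabla z}{\psi}.
\]
Any positive function $h$ satisfies $\cL\log h=\cL h/h+|\nabla h|^2/h^2$.
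Hence Lemma~\ref{lem:evolution} gives
\begin{align*}
0&\le|A|^2+\frac{|\nabla S|^2}{S^2}
 -\frac{w\,|A|^2}{w-c}-\frac{|\nabla w|^2}{(w-c)^2}
 +(\alpha-1)\frac{Hw}{\psi}+\alpha\frac{|\nabla z|^2}{\psi^2}\\
&=-\frac{c\,|A|^2}{w-c}
 +2\alpha\frac{\langle\nabla w,\nabla z\rangle}{(w-c)\,\psi}
 +(\alpha-1)\frac{Hw}{\psi}+\alpha(\alpha+1)\frac{|\nabla z|^2}{\psi^2}.
\end{align*}
We multiply by $(w-c)\psi^2$ and use \eqref{eq:elementary} to find
\[
c\,(\psi|A|)^2\le
\bigl(2\alpha+\sqrt n\,|\alpha-1|\bigr)\,\psi|A|+\alpha(\alpha+1).
\]
Therefore $\psi H\le\sqrt n\,\psi|A|\le C(n,\alpha,c)$ at the maximum
point, and $\max\Phi\le C^\alpha/c$.
\end{proof}

\section{Complete hypersurfaces}\label{sec:complete}

\begin{thmprecise}
Let $\alpha>0$, and let $u_0$ be a smooth function on an open set
$\Omega_0\subset\R^n$. Assume that $\graph u_0$ has mean curvature $H>0$
and that $\{x\in\Omega_0:u_0(x)\le a\}$ is compact for every $a\in\R$.
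Then there is a continuous function
$\overline u\colon\R^n\times[0,\infty)\to\R\cup\{\infty\}$ such that the
relatively open set $\Omega\coloneqq\{\overline u<\infty\}$ and the
continuous function $u\coloneqq\overline u|_\Omega$ have the following
properties.
\begin{itemize}
\item[(i)] $\Omega\cap\{t=0\}=\Omega_0\times\{0\}$ and $u(\cdot,0)=u_0$.
\item[(ii)] On $\Omega\cap\{t>0\}$, the function $u$ is smooth and solves
the graphical $H^\alpha$-flow \eqref{eq:graph}.
\end{itemize}
\end{thmprecise}

\begin{rem}
The existence of the continuous extension $\overline u$ is the maximality
condition of \cite{Maurer}. It makes each $\graph u(\cdot,t)$ a closed
subset of $\R^{n+1}$, and hence complete.
\end{rem}

\begin{proof}[Proof of Theorem 1\/$'$]
Since its sublevel sets are compact, $u_0$ is bounded from below. After
adding a constant we may assume $u_0\ge0$. We set $u_0\coloneqq\infty$
outside $\Omega_0$.

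\medskip\noindent
\textbf{Periodic approximation.}
For $k\in\N$, choose a smooth nondecreasing function $\chi_k$ with
$\chi_k(s)=s$ for $s\le k+1$ which is constant on $[k+2,\infty]$. The
function $\chi_k\circ u_0$ is smooth on $\Omega_0$ and constant outside
the compact set $\{u_0\le k+2\}\subset\Omega_0$, so it is smooth on
$\R^n$. Restrict it to an open cube that contains this compact set and
$B_k(0)$, and continue it periodically. This gives a smooth function
$\phi_k\ge0$ on a flat torus $\T_k$. Within the cube,
$\{\phi_k\le k\}=\{u_0\le k\}$, and $\phi_k=u_0$ near this set.

Consequently $E\coloneqq\sigma^{ij}(D\phi_k)\,D_iD_j\phi_k$ is positive on
$\{\phi_k\le k\}$. Choose a smooth function $\zeta\colon\T_k\to[0,1]$
which equals $1$ on $\{\phi_k\le k\}$ and is supported in $\{E>0\}$, and
put $g_k\coloneqq(1-\zeta)(1-E)$. Then
\[
E+g_k=\zeta E+1-\zeta>0,\qquad\text{and}\qquad
g_k=0\ \text{ on }\{\phi_k\le k\}.
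\]
Let $u^k$ be the solution that Lemma~\ref{lem:torus} provides for $\phi_k$
and $g_k$. It increases in time, so $u^k\ge\phi_k\ge0$. Thus $g_k$
vanishes on $\{u^k<k\}$, and $u^k$ solves \eqref{eq:graph} there.

Let $a,T\in\N$ and $k\ge a+3$. Lemma~\ref{lem:local} applies to $u^k$,
with a constant $K_0$ determined by $u_0$ on the compact set
$\{u_0\le a+2\}$. Hence
\begin{equation}\label{eq:uniform}
|Du^k|\le K\quad\text{and}\quad K^{-1}\le\dot u^k\le K
\qquad\text{on }\{u^k\le a\}\cap\{t\le T\},
\end{equation}
where $K$ depends on $a$ and $T$ but not on $k$.

\medskip\noindent
\textbf{Passage to the limit.}
By \eqref{eq:uniform}, the functions $\min\{u^k,a\}$, $k\ge a+3$, are
uniformly Lipschitz on $\R^n\times[0,T]$. They take values in $[0,a]$. By
the Arzel\`a--Ascoli theorem and a diagonal argument, we may pass to a
subsequence along which $\min\{u^k,a\}$ converges locally uniformly on
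$\R^n\times[0,\infty)$ for every $a\in\N$. Then $u^k$ converges pointwise
to a function $\overline u$ with values in $[0,\infty]$. Each truncation
$\min\{\overline u,a\}$ is continuous, so $\overline u$ is continuous.
The cubes exhaust $\R^n$, so $\phi_k\to u_0$ pointwise on $\R^n$. This
proves (i).

Let $(x_0,t_0)\in\Omega$ with $t_0>0$. Choose $a,T\in\N$ and a compact
neighborhood $N\subset\R^n\times(0,T)$ of this point on which
$\overline u<a$. For large $k$ we have $u^k<a$ on $N$, so on $N$ the
function $u^k$ solves \eqref{eq:aux} with $g=0$ and satisfies
\eqref{eq:uniform}. Lemma~\ref{lem:regularity} bounds all derivatives of
$u^k$ on a smaller neighborhood, uniformly in $k$. There $u^k\to u$
smoothly. The equation $\dot u^k=H^\alpha/w$ and the lower bound
$H=(w\,\dot u^k)^{1/\alpha}\ge(w/K)^{1/\alpha}$ for the graphs of $u^k$
pass to the limit. This proves (ii).
\end{proof}

\begin{thebibliography}{99}

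\bibitem{BH}\emph{S.~Brendle} and \emph{G.~Huisken}, A fully nonlinear
flow for two-convex hypersurfaces in Riemannian manifolds, Invent.\ Math.\
\textbf{210} (2017), 559--613.

\bibitem{CD}\emph{K.~Choi} and \emph{P.~Daskalopoulos}, The $Q_k$ flow on
complete non-compact graphs, arXiv:1603.03453 (2016).

\bibitem{CDKL}\emph{K.~Choi}, \emph{P.~Daskalopoulos}, \emph{L.~Kim} and
\emph{K.-A.~Lee}, The evolution of complete non-compact graphs by powers
of Gauss curvature, J.\ reine angew.\ Math.\ \textbf{757} (2019),
131--158.

\bibitem{EH}\emph{K.~Ecker} and \emph{G.~Huisken}, Interior estimates for
hypersurfaces moving by mean curvature, Invent.\ Math.\ \textbf{105}
(1991), 547--569.

\bibitem{Franzen}\emph{M.~Franzen}, Entire graphs evolving by powers of
the mean curvature, arXiv:1112.4359 (2011).

\bibitem{Gerhardt}\emph{C.~Gerhardt}, Curvature Problems, Series in
Geometry and Topology \textbf{39}, International Press (2006).

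\bibitem{GT}\emph{D.~Gilbarg} and \emph{N.~S.~Trudinger}, Elliptic Partial
Differential Equations of Second Order, second edition, Springer (1983).

\bibitem{Huisken}\emph{G.~Huisken}, Flow by mean curvature of convex
surfaces into spheres, J.\ Differential Geom.\ \textbf{20} (1984),
237--266.

\bibitem{HI}\emph{G.~Huisken} and \emph{T.~Ilmanen}, Higher regularity of
the inverse mean curvature flow, J.\ Differential Geom.\ \textbf{80}
(2008), 433--451.

\bibitem{HP}\emph{G.~Huisken} and \emph{A.~Polden}, Geometric evolution
equations for hypersurfaces, in: Calculus of Variations and Geometric
Evolution Problems, Lecture Notes in Math.\ \textbf{1713}, Springer
(1999), 45--84.

\bibitem{KS}\emph{N.~V.~Krylov} and \emph{M.~V.~Safonov}, A certain
property of solutions of parabolic equations with measurable coefficients,
Izv.\ Akad.\ Nauk SSSR Ser.\ Mat.\ \textbf{44} (1980), 161--175.

\bibitem{LSU}\emph{O.~A.~Lady\v{z}enskaja}, \emph{V.~A.~Solonnikov} and
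\emph{N.~N.~Ural'ceva}, Linear and Quasilinear Equations of Parabolic
Type, Translations of Mathematical Monographs \textbf{23}, American
Mathematical Society (1968).

\bibitem{LiLv}\emph{G.~Li} and \emph{Y.~Lv}, Evolution of complete
noncompact graphs by powers of curvature function, arXiv:1901.04099
(2019).

\bibitem{Lieberman}\emph{G.~M.~Lieberman}, Second Order Parabolic
Differential Equations, World Scientific (1996).

\bibitem{Maurer}\emph{W.~Maurer}, $H^\alpha$-flow of mean convex, complete
graphical hypersurfaces, arXiv:2104.00047 (2021).

\bibitem{SS}\emph{M.~S\'aez} and \emph{O.~C.~Schn\"urer}, Mean curvature
flow without singularities, J.\ Differential Geom.\ \textbf{97} (2014),
545--570.

\bibitem{Schulze}\emph{F.~Schulze}, Evolution of convex hypersurfaces by
powers of the mean curvature, Math.\ Z.\ \textbf{251} (2005), 721--733.

\bibitem{TW}\emph{G.~Tian} and \emph{X.-J.~Wang}, A priori estimates for
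fully nonlinear parabolic equations, Int.\ Math.\ Res.\ Not.\ (2013),
3857--3877.

\bibitem{Tso}\emph{K.~Tso}, Deforming a hypersurface by its
Gauss--Kronecker curvature, Comm.\ Pure Appl.\ Math.\ \textbf{38} (1985),
867--882.

\bibitem{Xiao}\emph{L.~Xiao}, General curvature flow without
singularities, arXiv:1604.05743 (2016).

\end{thebibliography}
\end{document}
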